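# Exact correlations of the nonaffine elastic response of strongly disordered networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonaffine response of a Wishart elastic network is solved exactly in the limit of many degrees of freedom per cell. The displacement field becomes Gaussian, and its covariance is obtained for every wavevector and every distance $\varkappa$ from isostaticity, including random bond dilution. The exponential correlations recently predicted for its divergence and rotor turn out to be an intermediate regime. They give way to a tail $r^{-2d}$, with an explicit amplitude, at distances of order $\xi\ln\xi$ in three dimensions and $\xi\ln\ln\xi$ in two. In two dimensions the heterogeneity length obeys $\xi^2\propto\varkappa^{-1}\ln(1/\varkappa)$. Dilution adds a squared Lorentzian, which exceeds the previously known term by a factor of order $1/\varkappa$. For general correlated bonds, the planar equations are shown to exclude the predicted $1/r$ tail of the rotor correlation function.

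## I. Introduction

A uniformly strained amorphous solid restores force balance through irregular, nonaffine displacements [1]. Their spatial correlations show at which scale continuum elasticity begins to apply. DiDonna and Lubensky [2] found that short-range fluctuations of the elastic moduli produce displacement correlations proportional to $r^{2-d}$. Mourrat and Otto [3] proved the corresponding law for random conductances.

Near the isostatic point, a large length $\xi$ appears. Simulations show that the squared response to a force dipole has an anomalous core of size $\xi$ and a continuum far field $r^{-2d}$ [4,5]. The local response to bond removal also has long-range correlations [6]. Effective-medium theory produces a diverging length, with logarithmic corrections in two dimensions [7,8]. Randomly diluted networks, however, lose rigidity differently from networks derived from packings [9].

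Conyuh, Babin, Raikov and Beltukov [10] connected this length to the response under uniform strain. Summing ladder and twisted diagrams of the correlated Wishart ensemble, they found that the divergence of the nonaffine field has correlations consisting of a delta function and a term $e^{-r/\xi}/r^{(d-1)/2}$. They obtained $\xi\propto\varkappa^{-1/2}$ in any dimension, where $\varkappa$ is the fraction of excess bonds. For the rotor, they predicted the same exponential, except under volumetric strain, and an additional $1/r$ tail. The theory has since been extended to the mean response near inclusions [11].

The calculation in Ref. [10] selects diagrams by counting loops and treats the leading eigenvalue branch as analytic in the wavevector. It also keeps the local number of bonds fixed, although it is compared with rigidity percolation.

In this work, we remove these three restrictions. Following Wegner's idea of many orbitals per site [12], we take a limit in which the covariance can be derived without diagrams. We then find its large-distance form, with an error bound that is uniform as $\varkappa\to0$. The result confirms the exponential law for a fixed bond number at $r\sim\xi$. It changes the far tail, the two-dimensional length, and the leading term for diluted networks.

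Section II defines the model. In Section III, the exact covariance is derived. Section IV treats strong disorder and contains the main results for the divergence and the rotor. Section V deals with general correlated bonds, and Section VI discusses the scope of the results. The longer proofs are given in the appendices.

## II. Model and nonaffine displacements

Consider a periodic cubic lattice with unit spacing and $V=L^d$ cells, where $d=2$ or $3$. We use the staggered discretization of elasticity [13]. The component $u_\alpha$ is placed on the links of direction $\alpha$. Derivatives are half-step central differences, which replace $q_\alpha$ by $\tilde q_\alpha=2\sin(q_\alpha/2)$.

Diagonal strains then lie on sites and off-diagonal strains on plaquettes. Each of the $2^d$ octants $o$ around a site $x$ selects one adjacent plaquette in every coordinate plane, and so defines a full strain tensor $\varepsilon^{(o)}(x)$. We collect these tensors into a vector $B_xu\in\mathbb R^D$, using coordinates in which

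$$
|B_xu|^2=2^{-d}\sum_o\left[\lambda\,(\operatorname{tr}\varepsilon^{(o)})^2+2\mu\,\varepsilon^{(o)}\!:\varepsilon^{(o)}\right].\tag{1}
$$

Here $\mu>0$ and $d\lambda+2\mu>0$. Let $B$ be the matrix formed by all the $B_x$, acting on fields with zero mean. Then $G=(B^TB)^{-1}$ is

$$
G_{\alpha\beta}(q)=\frac{\tilde q_\alpha\tilde q_\beta}{(\lambda+2\mu)\tilde q^4}+\frac{\tilde q^2\delta_{\alpha\beta}-\tilde q_\alpha\tilde q_\beta}{\mu\tilde q^4}.\tag{2}
$$

A uniform strain $\varepsilon$ gives the same vector $e$ in every cell. It satisfies $B^Te=0$ and $|e|^2=\sigma:\varepsilon$, where $\sigma=\lambda(\operatorname{tr}\varepsilon)1+2\mu\varepsilon$.

The network carries $n$ copies $u^1,\dots,u^n$ of the displacement field. Cell $x$ contains $m_x$ bonds, and $x(k)$ denotes the cell of bond $k$. With the strain applied to the first copy, the energy is

$$
U=\frac12\sum_k\Big(g_k^1\cdot e+\sum_{\nu=1}^n g_k^\nu\cdot B_{x(k)}u^\nu\Big)^2.\tag{3}
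$$

All components of $g_k^\nu\in\mathbb R^D$ are independent centered Gaussian numbers of variance $1/n$. The force-constant matrix has the Wishart form $AA^T$.

For equal $m_x$, this is the ensemble of uncorrelated bonds in Appendix B of Ref. [10]. At large $n$ each bond involves many degrees of freedom, which is the condition used there to select planar diagrams.

We allow the $m_x$ to be random. They are independent, identically distributed, and independent of the couplings. We assume that $\zeta_x=(m_x-zn)/\sqrt n$ converges to a centered Gaussian variable of variance $\Delta$. Two cases are of particular interest:

- A fixed number of bonds gives $\Delta=0$.
- Keeping each of $\lfloor zn/p\rfloor$ bonds with probability $p$ gives $\Delta=z(1-p)$.

The isostatic point is $z=d$. We take $z>d$ and put

$$
\tau=z-d,\qquad \varkappa=\tau/z.\tag{4}
$$

The nonaffine displacement $u$ is the field $u^1$ at the minimum of $U$. We will show that $\sqrt n\,u$ converges in distribution, and $K$ denotes the covariance of its limit. The limits are taken in the order $n\to\infty$, then $L\to\infty$, then $\varkappa\to0$.

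## III. Random matrix theory

### A. States of self-stress

The matrix $\Gamma=BGB^T$ projects onto compatible strains. From its $D\times D$ blocks we form

$$
J(x-y)=\operatorname{Tr}\Gamma_{xy}\Gamma_{yx}\ge0,\qquad \sum_xJ(x)=d_L\equiv d(1-1/V).\tag{5}
$$

The sum rule follows from $\Gamma^2=\Gamma$. Put $\tau_L=z-d_L$ and $W=\tau_L(z-J)^{-1}$, so that $\sum_xW(x)=1$. For $L\to\infty$, the function $j=J/d$ is a probability distribution and

$$
\hat W(q)=\frac{\varkappa}{1-(1-\varkappa)\hat\jmath(q)}=\frac1{1+(d/\tau)[1-\hat\jmath(q)]}.\tag{6}
$$

Thus $W$ is the distribution of the end point of a random walk with steps $j$, stopped with probability $\varkappa$ before each step.

Let $\Pi$ be the orthogonal projector onto the states of self-stress, $\ker A$. Let $1_x$ project onto the bonds of cell $x$. Appendix A proves that

$$
\frac1n\operatorname{Tr}(1_x\Pi1_y\Pi)=\tau_LW(x-y)+o(1),\tag{7}
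$$

$$
\frac1n\operatorname{Tr}(1_x\Pi)=\bar\tau_n+\frac{(W*\zeta)_x}{\sqrt n}+o(n^{-1/2}).\tag{8}
$$

The errors are understood in probability, and $\bar\tau_n\to\tau_L$ is independent of $x$. Both relations also hold for the projector $\Pi'$ of the network in which copy 1 is omitted.

The kernel $W$ therefore has two meanings. By Eq. (7), it is the normalized mean squared tension caused by a misfit in one bond. By Eq. (8), it describes how the self-stress created by an extra bond is shared among the cells.

### B. Covariance of the displacements

Let $g^\nu$ be the matrix whose row $k$ contains $g_k^\nu$ in the block $x(k)$, and write $g=g^1$. Minimizing Eq. (3) over copies $2,\dots,n$ leaves the energy $\frac12(Bu+e)^TE\,(Bu+e)$, where $E=g^T\Pi'g$. Hence

$$
u=-(B^TEB)^{-1}B^TEe.\tag{9}
$$

The matrix $g$ is independent of $\Pi'$. Given $\Pi'$, the mean of $E$ is diagonal with entries $\operatorname{Tr}(1_x\Pi')/n$, and the fluctuations are $O(n^{-1/2})$. Thus $E\to\tau_L1$, and the inverse in Eq. (9) exists with probability tending to one.

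Let $X$ be $\sqrt n$ times the deviation of $Ee$ from its conditional mean. For test vectors $f_x\in\mathbb R^D$, Wick's theorem gives

$$
\begin{aligned}
\operatorname{Var}(f\cdot X\mid\Pi')&=\frac1n\sum_{kl}\Pi_{kl}'^{\,2}\left[|f_{x(k)}|^2|e|^2+(f_{x(k)}\cdot e)(f_{x(l)}\cdot e)\right]\\
&\to\tau_L\Big[|e|^2\sum_x|f_x|^2+\sum_{xy}(f_x\cdot e)W(x-y)(f_y\cdot e)\Big].
\end{aligned}\tag{10}
$$

The limit follows from Eq. (7).

The variable $f\cdot X$ is a centered quadratic form in standard Gaussian numbers, and its matrix has norm $O(n^{-1/2})$. After diagonalization it is a sum of independent, uniformly small terms, so Lyapunov's central limit theorem applies. Since the limiting variance is not random, the Gaussian limit of $X$ is independent of $\zeta$.

The constant $\bar\tau_n$ drops out of $B^TEe$ because $B^Te=0$. Equations (8) and (9) now give

$$
\sqrt n\,u\ \longrightarrow\ -\frac1{\tau_L}\,GB^T\left[X+e\,(W*\zeta)\right]\tag{11}
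$$

in distribution. The limit is a Gaussian field.

For $L\to\infty$, the sum $\hat J(p)=V^{-1}\sum_q\operatorname{Tr}\Gamma(q)\Gamma(q+p)$ becomes an integral, since $\Gamma(q)$ is bounded and continuous for $q\ne0$. The covariance becomes

$$
\boxed{K(q)=\frac1\tau\left\{(\sigma:\varepsilon)\,G+\Big[\hat W+\frac\Delta\tau\hat W^2\Big]\,(G\sigma^{q}\tilde q)(G\sigma^{q}\tilde q)^T\right\}.}\tag{12}
$$

Here $\sigma^q$ is $\sigma$ with each off-diagonal element $\sigma_{\alpha\beta}$ multiplied by $\cos(q_\alpha/2)\cos(q_\beta/2)$. This factor comes from the average over octants.

Equation (12) holds for every $q\ne0$ and every $z>d$. For small $q$ and $\varkappa$, its first two terms reproduce the ladder and twisted terms of Ref. [10], whose eigenvalue branch is $(1-\varkappa)\hat\jmath(q)$. The third term is absent from that theory.

Contracting Eq. (12) with $\tilde q_\alpha\tilde q_\beta$ and with $\tilde q^2\delta_{\alpha\beta}-\tilde q_\alpha\tilde q_\beta$ gives

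$$
\tau K_{\rm div}(q)=\frac{\sigma:\varepsilon}{\lambda+2\mu}+F_{\rm div}\Big[\hat W+\frac\Delta\tau\hat W^2\Big],\qquad F_{\rm div}=\frac{(\tilde q\cdot\sigma^q\tilde q)^2}{(\lambda+2\mu)^2\tilde q^4},\tag{13}
$$

$$
\tau K_{\rm rot}(q)=\frac{(d-1)\,\sigma:\varepsilon}{\mu}+F_{\rm rot}\Big[\hat W+\frac\Delta\tau\hat W^2\Big],\qquad F_{\rm rot}=\frac{|\tilde q\times\sigma^q\tilde q|^2}{\mu^2\tilde q^4}.\tag{14}
$$

## IV. Strongly disordered medium

### A. Heterogeneity length

The steps of the random walk are long-ranged, because $j$ is the square of an elastic dipole field. Appendix B shows that $j(x)=a|x|^{-2d}+O(|x|^{-2d-1})$. With $\eta=\mu/(\lambda+2\mu)$, the amplitude is

$$
a=\frac{1-\eta}{\pi^2}\quad(d=2),\qquad a=\frac{(3-2\eta)^2}{8\pi^2}\quad(d=3).\tag{15}
$$

It is positive for all stable moduli. Consequently, $\hat\jmath$ is not analytic at $q=0$:

$$
\hat\jmath(q)=1-bq^2+a\,h_d(q)+O(|q|^{d+1/2}),\tag{16}
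$$

$$
h_2(q)=\frac\pi2q^2\ln|q|,\qquad h_3(q)=\frac{\pi^2}{12}|q|^3.\tag{17}
$$

The constant $b$ depends on the lattice. In three dimensions it is $b=\frac16\sum_x|x|^2j(x)>0$. In two dimensions this second moment diverges, and so does the expression for the squared microscopic length in Appendix B of Ref. [10].

We define $\xi$ by

$$
\xi^2=\frac{3b}\tau\quad(d=3),\qquad \xi^2=\frac2\tau\Big(b+\frac{\pi a}2\ln\xi\Big)\quad(d=2),\tag{18}
$$

taking the large root in the second case. The law $\xi\propto\varkappa^{-1/2}$ holds in three dimensions. In two dimensions it is replaced by

$$
\xi^2\simeq\frac{\lambda+\mu}{4\pi(\lambda+2\mu)}\,\frac{\ln(1/\varkappa)}{\varkappa}.\tag{19}
$$

The lattice constant $b$ does not enter this leading term.

Let $W_s$ and $Y_s$ be the inverse Fourier transforms of $\hat W^s$ and $(1+\xi^2q^2)^{-s}$, for $s=1,2$. Explicitly,

$$
\begin{aligned}
d=3:&\quad Y_1=\frac{e^{-r/\xi}}{4\pi\xi^2r},&&Y_2=\frac{e^{-r/\xi}}{8\pi\xi^3},\\
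d=2:&\quad Y_1=\frac{\mathrm K_0(r/\xi)}{2\pi\xi^2},&&Y_2=\frac{r\,\mathrm K_1(r/\xi)}{4\pi\xi^3},
\end{aligned}\tag{20}
$$

where $\mathrm K_0$ and $\mathrm K_1$ are modified Bessel functions. Appendix C proves that, for $r=|x|\ge\xi$,

$$
W_s(x)=Y_s(r)+\frac{s\,d\,a}{\tau\,r^{2d}}\left[1+O\big(\sqrt{\xi/r}\big)\right].\tag{21}
$$

The constant in the error term is independent of $r$ and of small $\varkappa$. The two terms correspond to the familiar alternatives for a heavy-tailed walk: many short steps or one long step [14].

### B. Divergence

Under volumetric strain $F_{\rm div}$ is constant. Away from the origin, $K_{\rm div}(x)$ is then exactly proportional to $W_1+(\Delta/\tau)W_2$. Since $W_1\ge\varkappa(1-\varkappa)j$, it cannot decay exponentially for any $z>d$.

For a general strain, we consider the isotropic part, as in Ref. [10]. It is obtained by averaging over the directions of $q$ and transforming back with a fixed smooth radial cutoff, equal to one near $q=0$. Appendix C gives

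$$
\boxed{K_{\rm div}^{\rm iso}(r)=\frac{c_{\rm div}}\tau\left[Y_1(r)+\frac\Delta\tau Y_2(r)+\Big(1+\frac{2\Delta}\tau\Big)\frac{d\,a}{\tau\,r^{2d}}\right](1+o(1)).}\tag{22}
$$

The error tends to zero as $\varkappa\to0$, uniformly over the whole range $r\ge\xi$. Writing $\sigma=P\,1+\sigma'$ with $\operatorname{tr}\sigma'=0$, the angular average of $F_{\rm div}$ at $q\to0$ is

$$
c_{\rm div}=\frac1{(\lambda+2\mu)^2}\Big[P^2+\frac{2\,\sigma':\sigma'}{d(d+2)}\Big].\tag{23}
$$

The term $Y_1$ in Eq. (22) is the result of Ref. [10]. The algebraic term overtakes the exponential ones when $e^{-r/\xi}$ falls to $(\tau\xi^d)^{-1}$, up to powers of $r/\xi$. By Eq. (18), this occurs at

$$
r_*\simeq\xi\ln\xi\quad(d=3),\qquad r_*\simeq\xi\ln\ln\xi\quad(d=2).\tag{24}
$$

### C. Rotor

Under volumetric strain $F_{\rm rot}=0$. The rotor correlation function is then exactly a lattice delta function. This exception, identified in Ref. [10], therefore survives both dilution and the long-range part of $j$.

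For every other strain, Eq. (22) also holds for $K^{\rm iso}_{\rm rot}$, with $c_{\rm div}$ replaced by

$$
c_{\rm rot}=\frac{\sigma':\sigma'}{(d+2)\mu^2}.\tag{25}
$$

The isotropic parts of the divergence and rotor correlations thus have the same profile, including the tail.

### D. Influence of bond dilution

According to Eq. (8), fluctuations of the bond number act on the local stiffness as a quenched random field. They produce the squared Lorentzian known from random-field magnets [15].

This term dominates near the threshold. In three dimensions its ratio to $Y_1$ is $\Delta r/(2\tau\xi)$, which is of order $1/\varkappa$ at $r\sim\xi$. For $\Delta>0$ and $\xi\le r\ll r_*$, the leading profile is therefore $e^{-r/\xi}$, without the factor $1/r$.

Dilution also changes the integrated correlation. For volumetric strain,

$$
\sum_xK_{\rm div}(x)=\frac1\tau\Big[\frac{\sigma:\varepsilon}{\lambda+2\mu}+c_{\rm div}\Big(1+\frac\Delta\tau\Big)\Big].\tag{26}
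$$

This grows as $\varkappa^{-2}$ for $\Delta>0$, compared with $\varkappa^{-1}$ for $\Delta=0$.

## V. Correlated bonds

We now take the planar equations of Ref. [10] as given, for a general covariance $\mathcal C_{ab,kl}=\langle A_{ak}A_{bl}\rangle$. Here $a,b,c,d$, when used as indices, label degrees of freedom, and $k,l$ label bonds. In this section $G$ is the mean Green function.

The bond resolvent is $G^{\rm b}=(1+\mathcal C^T\!:G)^{-1}$, so $0\le G^{\rm b}\le1$. Define

$$
\mathcal R=G\otimes G,\qquad \mathcal R_{\rm b}=G^{\rm b}\otimes G^{\rm b},\qquad \mathcal T=\mathcal C\mathcal R_{\rm b}\mathcal C^T.
$$

Let $\theta_0<1$ be the largest eigenvalue of $\mathcal{TR}$. The sum of the ladder and twisted terms is $K=GHG$, where

$$
H_{ab}=\sum_{cd}(\mathcal V_{ab,cd}+\mathcal V_{ac,db})\,\bar u_c\bar u_d,\qquad \mathcal V=\mathcal T(1-\mathcal{RT})^{-1},\tag{27}
$$

and $\bar u$ is the affine displacement. We assume a statistically homogeneous rigid medium, with $\|G(q)\|\le C/q^2$, and the translational sum rule for $\mathcal C$.

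### A. Upper branch

Suppose that $\mathcal C$ has finite range. As in Ref. [10], suppose also that $G$ is isotropic at long wavelengths and that $\theta_0$ is simple. Its eigenmatrix $S$, normalized by $\operatorname{Tr}(SGSG)=dV$, is assumed to reduce at long wavelengths to an isotropic stiffness tensor $\tilde C$. Appendix B then gives

$$
\frac{\theta_0(p)}{\theta_0}=1-Q(p)+\tilde a\,h_d(p)+O(|p|^{d+1/2}),\qquad \tilde a=\frac{|x|^{2d}}d\operatorname{Tr}\big[\tilde C\mathcal G(x)\big]^2.\tag{28}
$$

Here $Q$ is a quadratic form and $\mathcal G$ is the continuum strain Green function.

The coefficient $\tilde a$ is positive whenever $\tilde C$ is positive definite on strains. It equals Eq. (15) when $\tilde C$ coincides with the elastic stiffness. The singularity in Eq. (16) is therefore not special to our lattice or to independent bonds.

### B. Absence of a $1/r$ tail

For this result we need neither isotropy nor a finite range of the correlations between bonds. We assume that the bonds have bounded density and that each involves only sites within a fixed distance. We also assume that $c_{kl}=\max_{ab}|\mathcal C_{ab,kl}|$ satisfies $\sum_lc_{kl}^2\le C$.

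Write $\mathcal V=\mathcal C\mathcal Y\mathcal C^T$, where

$$
\mathcal Y=\mathcal R_{\rm b}^{1/2}\left(1-\mathcal R_{\rm b}^{1/2}\mathcal C^T\mathcal R\,\mathcal C\mathcal R_{\rm b}^{1/2}\right)^{-1}\mathcal R_{\rm b}^{1/2}.
$$

The operator subtracted from $1$ is symmetric and has the same nonzero eigenvalues as $\mathcal{TR}$. Hence $\|\mathcal Y\|\le(1-\theta_0)^{-1}$.

For two fields $v$ and $v'$, put $N(v,v')_{kl}=\sum_{ab}\mathcal C_{ab,kl}v_av'_b$. The sum rule allows us to subtract from each field its value at the corresponding bond. The Hilbert–Schmidt norm therefore obeys

$$
\|N(v,v')\|\le C\sqrt V\,\max|\nabla v|\,\max|\nabla v'|.
$$

For a plane wave $v$ of unit amplitude and wavevector $q$, Eq. (27) reads

$$
v^\dagger Hv=N(v^*,v):\mathcal Y:N(\bar u,\bar u)+N(v^*,\bar u):\mathcal Y:N(\bar u,v).
$$

Each term is at most $CVq^2|\varepsilon|^2/(1-\theta_0)$. Multiplying by the two Green functions and by $q^2$ gives

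$$
K_{\rm rot}(q)\le\frac{C|\varepsilon|^2}{1-\theta_0}.\tag{29}
$$

This excludes the contribution $K_{\rm rot}(q)\propto q^{-2}$ obtained in Ref. [10]. By Parseval's identity, $K_{\rm rot}(x)$ is square summable. It can have neither a $1/r$ tail in three dimensions nor a logarithmic one in two.

That contribution was attributed to odd eigenmatrices that are linear in the wavevectors. But an eigenmatrix with nonzero eigenvalue lies in the range of $\mathcal C$. For finite-range $\mathcal C$, the two sum rules make it $O(|q_1||q_2|)$, so the linear form does not occur.

## VI. Discussion

The algebraic tail comes from the exchange of two acoustic propagators. It is a static counterpart of the long-time tails in random media [16]. An $r^{-2d}$ far field is already known for the squared dipole response [4,5]. Equations (7) and (12) show that the same function controls the correlations under uniform strain, and Eq. (21) gives its amplitude and crossover. Similarly, Eq. (19) shows how a logarithm of the kind known from effective-medium theory [7,8] enters this correlation length.

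The polystyrene data of Ref. [10] show an exponential up to about $4\xi$, which is compatible with an intermediate regime. For percolation data, Eq. (22) calls for a fit that includes $Y_2$. Equation (26) offers a second test: compare diluted networks with networks having a fixed local bond count.

Our results do not explain the measured percolation exponent $0.37$ or the plateau of $rK_{\rm rot}$ reported for the Lennard-Jones glass [10]. Equation (29) shows that this plateau cannot be an asymptotic consequence of the planar theory with square-summable bond correlations.

Sections III and IV concern the limit $n\to\infty$, and we have not controlled the corrections at fixed $n$. Equation (8) indicates where they become important. Dilution gives the local stiffness a relative variance

$$
\frac{\Delta}{n\tau^2}\sum_xW(x)^2\sim\frac{\Delta}{n\varkappa^2\xi^d}.
$$

This diverges as $\varkappa\to0$ in both two and three dimensions. We therefore expect a nonlinear regime very close to the threshold of a diluted network at fixed $n$. Its exponents remain an open problem.

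## VII. Conclusion

The limiting distribution of the nonaffine displacement field has been derived for a Wishart network with many degrees of freedom per cell. Its covariance, Eq. (12), is determined by the spatial correlations of the states of self-stress.

Near isostaticity, the divergence and rotor correlations follow Eq. (22). Besides the known exponential, it contains a dominant random-field term for diluted networks and a tail $r^{-2d}$ with the amplitude (15). The heterogeneity length acquires a logarithmic factor in two dimensions. The planar equations exclude a $1/r$ rotor tail for all square-summable bond correlations.

## Appendix A: Statistics of the states of self-stress

We fix $L$ and first take deterministic $m_x$ with $m_x/n\to z$. Give the bonds of cell $x$ the stiffness $w_x=e^{t_x}$, where all $|t_x|$ are below a small constant. Define the relaxed stiffness matrix $M$ by

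$$
s^TMs=\min_u\sum_kw_{x(k)}\big[s_k+(A^Tu)_k\big]^2,
$$

with the minimum taken over all copies. If the columns of $Z$ form a basis of $\ker A$, then $M=Z(Z^Tw^{-1}Z)^{-1}Z^T$. In particular, $0\le M\le w$, and $M=\Pi$ at $t=0$. Put $T_x=\operatorname{Tr}(1_xM)$.

We use four elementary properties.

**(i)** We have $\partial M/\partial t_y=M1_yM/w_y$. The first two derivatives of $T_x/n$ are therefore bounded. At $t=0$, $\partial T_x/\partial t_y=\operatorname{Tr}(1_x\Pi1_y\Pi)$.

**(ii)** Deleting bond $k$ replaces $M$ by $M-M_{\cdot k}M_{k\cdot}/M_{kk}$. It lowers $T_x$ by $(M1_xM)_{kk}/M_{kk}$, which is at most $\max w$. If $M_{kk}=0$, nothing changes.

**(iii)** Omitting a fixed number of copies raises $M$ by a matrix of bounded rank and norm. It changes $T_x$ and $\operatorname{Tr}(1_xM1_yM)$ by $O(1)$.

**(iv)** If a matrix $N$ has bounded norm and is independent of $g^\nu$ and $g^{\nu'}$, Wick's theorem gives

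$$
g^{\nu T}Ng^{\nu'}=\delta_{\nu\nu'}\operatorname{diag}_x\!\big[\operatorname{Tr}(1_xN)/n\big]\otimes1_D+O(n^{-1/2})
$$

in mean square.

### 1. Concentration

For equal $m_x=m$ and $t=0$, the rank of $A$ is at most $ndV$. Translation invariance gives $\langle T_x\rangle\ge m-dn$. By (i) and (ii), $\langle T_x\rangle/n$ remains bounded away from zero for all the $m_x$ and $t$ under consideration.

The copies are independent and equivalent. The Efron–Stein inequality [17] therefore gives

$$
\operatorname{Var}T_x\le n\,\big\langle\operatorname{Var}(T_x\mid g^2,\dots,g^n)\big\rangle.\tag{A1}
$$

By (iii), the right side is $O(n)$. Hence $T_x/n$ is bounded away from zero with probability tending to one.

To improve this estimate, let a prime denote omission of copy 1. Minimization over that copy gives

$$
T'_x-T_x=\operatorname{Tr}\big[(B^Tg^TM'gB)^{-1}B^Tg^TM'1_xM'gB\big]
$$

whenever the inverse exists. By (iv) and the lower bound just proved, this differs from a function of $M'$ by $o(1)$ in probability. It is also bounded, by (iii). The mean conditional variance in Eq. (A1) thus tends to zero, and

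$$
\operatorname{Var}T_x=o(n).\tag{A2}
$$

### 2. Dyson equation

Let $A_k$ be the column of a bond in cell $x$, and let $\Phi_k$ be the force-constant matrix without that bond. The definition of $M$ gives

$$
M_{kk}=\big(w_x^{-1}+A_k^T\Phi_k^{-1}A_k\big)^{-1}.
$$

The quadratic form is understood as $\sup_u(2A_k\cdot u-u^T\Phi_ku)$.

The distribution of $\Phi_k$ is invariant under rotations of the copies. We may therefore rotate the $n\times D$ coupling matrix of bond $k$ into the first $D$ copies, where it becomes the square root of its Gram matrix. That Gram matrix tends to $1_D$.

Now eliminate the other copies, and pass to a subsequence along which $\langle T_y\rangle/n\to\tau_y$. By (ii)–(iv), the remaining stiffness matrix tends to $D$ identical diagonal blocks $B^T\operatorname{diag}(\tau_y)B$. Thus

$$
A_k^T\Phi_k^{-1}A_k\to R_x\equiv\operatorname{Tr}\big[B_x(B^T\operatorname{diag}(\tau_y)B)^{-1}B_x^T\big]
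$$

in probability. Since $M_{kk}$ is bounded and $\langle T_x\rangle=m_x\langle M_{kk}\rangle$, we obtain

$$
z=\tau_xe^{-t_x}+\tau_xR_x.\tag{A3}
$$

With $\tau_x=e^{v_x}$, this is the stationarity condition for

$$
\sum_x\big(e^{v_x-t_x}-zv_x\big)+\ln\det\big(B^Te^vB\big).
$$

By the Cauchy–Binet formula, the determinant is a sum of exponentials of linear functions with nonnegative coefficients. The displayed function is therefore strictly convex. The solution of Eq. (A3) is unique, and the whole sequence converges.

At $t=0$ the solution is $\tau_x=\tau_L$, and the Hessian is $z-J$. The implicit function theorem gives

$$
\partial\tau_x/\partial t_y=\tau_L^2(z-J)^{-1}_{xy}=\tau_LW(x-y).
$$

The second derivatives of $T_x/n$ are bounded, so its first derivatives converge in probability along with the function. Property (i) now proves Eq. (7).

### 3. Fluctuations of the bond number

Set $t=0$. By (ii), adding a bond $k$ to cell $y$ raises $\langle T_x\rangle$ by $\langle(\Pi1_x\Pi)_{kk}/\Pi_{kk}\rangle$. The ratio lies in $[0,1]$, and $\Pi_{kk}\to\tau_L/z$ by the preceding subsection. The bonds of one cell are exchangeable, so

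$$
\langle(\Pi1_x\Pi)_{kk}\rangle=\frac{\langle\operatorname{Tr}(1_x\Pi1_y\Pi)\rangle}{m_y}\to\frac{\tau_LW(x-y)}z.
$$

The increment therefore tends to $W(x-y)$.

These limits hold along every sequence with $m_x/n\to z$. They are consequently uniform for $|m_x-zn|\le C\sqrt n$. Start from the homogeneous network $m_x=\lfloor zn\rfloor$, for which $\langle T_x\rangle=n\bar\tau_n$, and sum the $O(\sqrt n)$ increments. Together with Eq. (A2), this gives Eq. (8). Conditioning on the $m_x$ covers random bond numbers, and (iii) covers $\Pi'$.

## Appendix B: The long-range kernel

We write $f=O^*(\phi)$ if, for every $i\ge0$, all derivatives of $f(q)$ of order $i$ are bounded by $C_i\phi(q)|q|^{-i}$. For $\gamma>-d$, we use the standard estimate

$$
f=O^*(|q|^\gamma)\quad\Longrightarrow\quad\check f=O^*(|x|^{-d-\gamma})\quad(x\ne0).\tag{B1}
$$

To prove it, split $f$ smoothly into shells $|q|\sim2^i$. Integration by parts bounds the contribution of a shell by $C2^{i(d+\gamma)}(1+2^i|x|)^{-N}$ for any $N$. Summing over shells gives the bound, and derivatives are treated in the same way.

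### 1. Amplitude

The symbol $\Gamma(q)$ is smooth away from $q=0$. Near the origin it equals $\Gamma^0(q/|q|)+O^*(|q|)$, where $\Gamma^0$ is the continuum projector. By Eq. (B1),

$$
\Gamma(x)=\Gamma^0(x)+O^*(|x|^{-d-1}),
$$

up to a rapidly decreasing sequence. Here $\Gamma^0(x)$ is homogeneous of degree $-d$.

For a unit vector $\omega$, the range of $\Gamma^0(\omega)$ is spanned by $\omega\otimes\omega$ and by $\operatorname{sym}(\omega\otimes t)$, with unit vectors $t\perp\omega$. In the scalar product (1), these tensors have squared norms $\lambda+2\mu$ and $\mu$.

Take two directions separated by an angle $\vartheta$. The overlaps of the normalized tensors are:

- $1-\eta+\eta\cos2\vartheta$ between the longitudinal tensors;
- $\pm\sqrt\eta\sin2\vartheta$ for the two mixed pairs;
- $\cos2\vartheta$ between the in-plane transverse tensors;
- $\cos\vartheta$ between the out-of-plane tensors, when $d=3$.

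Summing their squares gives

$$
\operatorname{Tr}\Gamma^0(\omega)\Gamma^0(\omega')=1+\eta^2+2\eta(1-\eta)\cos2\vartheta+(1-\eta)^2\cos^22\vartheta+(d-2)\cos^2\vartheta.\tag{B2}
$$

Let $f_\ell$ be the coefficients of Eq. (B2) in $\cos\ell\vartheta$ for $d=2$, or in $P_\ell(\cos\vartheta)$ for $d=3$. By rotational invariance, the harmonic components of $\Gamma^0(\omega)$ are mutually orthogonal matrices with squared norms $f_\ell$.

Fourier inversion multiplies a harmonic of degree $\ell>0$ by $i^\ell c_\ell|x|^{-d}$ [18]. In terms of Euler's function, $c_\ell=\pi^{-d/2}\Gamma(\frac{\ell+d}2)/\Gamma(\frac\ell2)$. The constant harmonic contributes only at the origin. Hence

$$
d\,a=c_2^2f_2+c_4^2f_4.
$$

In two dimensions,

$$
c_2=\frac1\pi,\quad c_4=\frac2\pi,\quad f_2=2\eta(1-\eta),\quad f_4=\frac{(1-\eta)^2}2.
$$

In three dimensions,

$$
c_2=\frac3{4\pi},\quad c_4=\frac{15}{8\pi},\quad f_2=\frac23+\frac83\eta(1-\eta)-\frac8{21}(1-\eta)^2,\quad f_4=\frac{32}{35}(1-\eta)^2.
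$$

Substitution gives Eq. (15).

### 2. Small wavevectors

By Poisson summation, the Fourier series of $|x|^{-2d}$ over $x\ne0$ equals $h_d(q)$ plus a smooth function near $q=0$.

The remainder of $j$ is $O^*(|x|^{-2d-1})$, up to a rapidly decreasing sequence. Split it into shells $|x|\sim2^i$. A derivative of order $l$ of the Fourier series of one shell is bounded by

$$
C\,2^{i(l-d-1)}(1+2^i|q|)^{-N}.
$$

For $l\ge d+1$, the sum over shells is at most $C|q|^{d+1/2-l}$. After subtracting the Taylor polynomial of degree $d$, integration along rays gives the same bound for $l\le d$.

Cubic symmetry leaves only a constant and $q^2$ in this polynomial. This proves Eq. (16), with a remainder $O^*(|q|^{d+1/2})$. The same estimates show that $\hat\jmath$ is smooth away from zero. There $\hat\jmath<1$, because $j(x)>0$ for all large $x$.

### 3. General covariance

For finite-range $\mathcal C$, both $G^{-1}=\mathcal C:G^{\rm b}$ and $\mathcal C^T\!:G$ have finite range. Hence $G^{\rm b}$ decays exponentially, and the second differences of $G$ obey the estimates used above for $\Gamma$.

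The sum rules allow us to express the two displacement indices of $\mathcal C$ through nearest-neighbor differences. Only finitely many pairs of differences occur per cell. At wavevector $p$, the eigenproblem therefore reduces to a finite one,

$$
\mathsf t(p)\,\mathsf r(p)\,s=\theta\,s.
$$

Both matrices are Hermitian, and $\mathsf t$ is analytic. The entries of $\mathsf r$ are Fourier series of products of two second differences of $G$. By the preceding argument, they consist of a polynomial, the transform of a function homogeneous of degree $-2d$, and a remainder $O(|p|^{d+1/2})$.

A simple eigenvalue depends analytically on the matrix entries. Its left eigenvector is $\mathsf rs$, so its first variation under a change of $\mathsf r$ is

$$
\delta\theta=\theta\,\frac{s^\dagger\,\delta\mathsf r\,s}{s^\dagger\mathsf r\,s}.
$$

The denominator is $d$ by normalization. The singular part of the numerator is the transform of $\operatorname{Tr}[\tilde C\mathcal G(x)]^2=d\,\tilde a|x|^{-2d}$. All other nonpolynomial terms are $O(|p|^{d+1/2})$. Since $\theta_0(p)$ is even, Eq. (28) follows.

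## Appendix C: Uniform asymptotics

Put

$$
k=\xi q,\qquad y=r/\xi,\qquad \gamma=d+\tfrac12,\qquad \delta=\frac d{\tau\xi^d}.
$$

The small parameter $\delta$ is of order $1/\xi$ for $d=3$ and $1/\ln\xi$ for $d=2$. All constants below are independent of small $\varkappa$.

Write $\hat W=1/(1+\psi)$. Equations (16) and (18) give

$$
\psi(k)=k^2-\delta a\,h_d(k)+O^*(\delta|k|^\gamma)
$$

for $|q|\le q_0$. Choose $q_0$ so small that $1-\hat\jmath$ is comparable to $q^2$ for $d=3$, or to $q^2\ln(1/|q|)$ for $d=2$. Then derivatives of $\psi$ of order $i$ are at most $C_i\psi|k|^{-i}$. Also, $\psi\le C|k|$ for $|k|\le1$.

It follows that $\hat W$ and $w_0=(1+k^2)^{-1}$ are both $1+O^*(\min(1,|k|))$. We use the identity

$$
\hat W^s-w_0^s=-(\psi-k^2)\,\rho_s,\qquad \rho_1=\hat Ww_0,\qquad \rho_2=\hat Ww_0(\hat W+w_0).
$$

Here $\rho_s=s+O^*(\min(1,|k|))$, so $h_d(\rho_s-s)=O^*(|k|^\gamma)$. Let $\chi(q)$ be a smooth radial cutoff, equal to one near zero and supported in $|q|\le q_0$. Then

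$$
\chi\hat W^s=w_0^s+s\,\delta a\,h_d(k)+O^*(\delta|k|^\gamma).\tag{C1}
$$

This holds for all $k\ne0$, since for $|k|\gtrsim\xi$ the first two terms on the right themselves obey the remainder bound.

The inverse transform of $h_d$ is $y^{-2d}$ away from the origin. Equation (B1) therefore turns Eq. (C1) into

$$
Y_s(r)+\xi^{-d}\left[s\,\delta a\,y^{-2d}+O(\delta y^{-2d-1/2})\right].
$$

On the rest of the Brillouin zone, $\hat W^s$ and all its derivatives are $O(\tau)$. That region contributes $O(\tau r^{-N})$ for any $N$. This proves Eq. (21).

For the isotropic parts, multiply Eq. (C1) by $F=F_{\rm div}$ or $F_{\rm rot}$ and average over directions. We have $F=O^*(1)$. Along each ray $F$ is analytic in $q^2$, so its angular average is a smooth function $\bar F=c+O(q^2)$. The value $c$ is given by Eq. (23) or (25).

The only new term that does not obey the remainder bound in Eq. (C1) is $(\bar F-c)w_0^s$, taken with the cutoff. Its derivatives of order $i$ in $k$ are at most $C_i\xi^{-2}(1+|k|)^{-i}$. Its transform in $k$ is thus $O(\delta y^{-N})$ for $y\ge1$, which lies within the previous error. The constant terms in Eqs. (13) and (14) contribute only $O(r^{-N})$, as does a change of the cutoff.

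Finally, $\xi^dY_s\ge C^{-1}e^{-y}/y$ for $y\ge1$. The relative error is therefore $O(\delta^{1/2})$ for $y\le\frac12\ln(1/\delta)$. For larger $y$, comparison with the algebraic term bounds it by $O([\ln(1/\delta)]^{-1/2})$. Both bounds tend to zero, which proves the uniformity in Eq. (22).
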